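\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand\G{\Gamma}
\newcommand\ov{\overline}
\newcommand\PP{\mathcal P}
\newcommand\FF{\mathcal F}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Amenability of hyperbolic equivalence relations]
{Amenability of hyperbolic equivalence relations via averaged distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kaimanovich, a conservative graphed equivalence relation with
Gromov hyperbolic leaves of bounded degree is amenable precisely when a
non-empty finite subset of the boundary of each leaf can be selected
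measurably, and every such selection consists of one or two points. We give a
short proof, which also covers the versions for foliations and for actions of
word hyperbolic groups. Reiter's condition is used to average the leafwise
distance functions, and the selected points are the limit points of the
sublevel sets of the average. No fixed point theorem, Banach bundles or
quasi-barycenters are needed.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Amenability} of a group, an action or a measured equivalence relation has
two familiar descriptions. \emph{Reiter's condition} asks for a sequence of
asymptotically invariant probability measures, while the \emph{fixed point
property} produces exactly invariant elements of compact convex sets; see
\cite{CFW81}, \cite{ADR00}. Customarily the former serves to prove amenability
and the latter to exploit it.

Kaimanovich \cite[Theorems 3.4 and 2.20]{Kai04} showed that a conservative
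equivalence relation with \emph{hyperbolic leaves} of bounded degree is
amenable if and only if it is \emph{elementary}, that is, admits a measurable
choice of a non-empty finite set in the boundary of each leaf, and that these
sets have at most two points. The case of trees goes back to Adams
\cite{Ada88}. To obtain the boundary points, Kaimanovich builds a measurable
Banach bundle of boundary measures, applies the fixed point property to it,
approximates the resulting measures by interior ones, extracts their atoms
measurably, and rules out large supports by means of quasi-barycenters. Later
treatments in related settings, such as \cite{Bow15} and
\cite[Section 3]{ITD25}, also begin by producing an invariant family of
boundary measures.

\medskip

We bypass this step by \emph{averaging first and going to the boundary
afterwards}. Integrating the distance functions against Reiter measures gives,
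in the limit, a real function $h$ on each leaf, well defined up to an additive
constant. A three-term inequality shows that the sublevel sets of $h$ have at
most two limit points altogether. If they have none, then $h$ is minimal on a
finite set, which conservativity forbids. Thus the boundary points are given by
a formula, and their measurability can be read off from it. This implication is
where the main simplification lies. For the converse we use a streamlined form
of the known averaging along geodesic rays, and the bound for an arbitrary
selection comes from one triple integral. The origins of these ingredients are
described in Remarks \ref{rem:average}, \ref{rem:tent} and \ref{rem:triple}.
Besides textbook measure theory, we rely only on the basic properties of the
hyperbolic compactification, the Feldman--Moore enumeration of equivalence
classes, and Mazur's lemma.

\medskip

Section \ref{sec:geometry} contains three lemmas about a single hyperbolic
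graph. In Section \ref{sec:relations} we recall the measurable setting and
prove the two-point bound (Theorem \ref{th:two}). The equivalence of
amenability and elementarity is Theorem \ref{th:main} in Section
\ref{sec:amenability}, and it is followed by the versions for foliations
(Corollary \ref{cor:foliations}) and actions (Theorem \ref{th:actions}). The
further results of \cite{Kai04} on isometry groups of general hyperbolic spaces
are not considered here.

\section{Geometry of hyperbolic graphs} \label{sec:geometry}

\subsection{Hyperbolic graphs}

Let $\G$ be a connected locally finite graph, which we identify with its vertex
set, and let $d$ be the graph metric. The \emph{Gromov product}
$(y|z)_x=\frac12[d(x,y)+d(x,z)-d(y,z)]$ and the \emph{distance cocycle}
$\beta_z(x,y)=d(y,z)-d(x,z)$ satisfy
\begin{equation} \label{eq:beta}
\beta_z(x,y)=d(x,y)-2(y|z)_x \;, \qquad |\beta_z(x,y)|\le d(x,y) \;.
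\end{equation}
Throughout this section $\G$ is \emph{hyperbolic}: for some $\delta>0$,
\begin{equation} \label{eq:hyp}
(y|z)_x\ge\min\bigl\{(y|v)_x,(v|z)_x\bigr\}-\delta
\qquad\forall\,x,y,z,v\in\G \;.
\end{equation}
Up to the value of $\delta$ this is equivalent to the Rips condition. We use
the following standard facts about the \emph{hyperbolic compactification}
$\ov\G=\G\cup\partial\G$, see \cite[Chapitres 2, 7]{GH90} and
\cite[Section 22]{Woe00}.
\begin{itemize}
\item[(H1)]
The space $\ov\G$ is compact, and $\G$ is an open dense discrete subset of it.
If vertices $y_k$ and $z_k$ converge to boundary points $\xi$ and $\eta$, then
$(y_k|z_k)_x$ tends to infinity when $\xi=\eta$ and is bounded when
$\xi\ne\eta$.
\item[(H2)]
Each vertex is joined to each boundary point by a geodesic ray.
\item[(H3)]
There is $a=a(\delta)>0$ such that, for every $x\in\G$,
$$
\rho_x(y,z)=\inf\Bigl\{\sum_{i=1}^k e^{-a(y_{i-1}|y_i)_x} :
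k\ge0,\ y=y_0,y_1,\dots,y_k=z\in\G\Bigr\}
$$
is a metric on $\G$ whose completion is $\ov\G$. In particular,
$\rho_x(y,z)\le e^{-a(y|z)_x}\le1$.
\end{itemize}
We write $\PP(\cdot)$ for the set of probability measures and $\|\cdot\|$ for
the total variation ($\ell^1$) norm.

\subsection{Averaged distance functions}

For $h:\G\to\mathbb R$ let $A(h)\subset\partial\G$ be the set of boundary
limits of sequences of vertices along which $h$ is bounded from above, and let
$Z(h)\subset\G$ be the set where $h$ attains its infimum. Neither set changes
when a constant is added to $h$. If $A(h)$ is empty, then by compactness all
sublevel sets of $h$ are finite. Hence
\begin{equation} \label{eq:empty}
A(h)=\varnothing\quad\Longrightarrow\quad
Z(h)\text{ is finite and non-empty.}
\end{equation}

\begin{lem} \label{lem:average}
Let $o\in\G$ and $\lambda_n\in\PP(\G)$ be such that
$$
h(y)=\lim_{n\to\infty}\sum_z\lambda_n(z)\,\beta_z(o,y)
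$$
exists for every $y\in\G$. Then $A(h)$ has at most two points.
\end{lem}

\begin{proof}
Otherwise, by (H1), there are a constant $M\ge0$ and triples of vertices
$y_1,y_2,y_3$, with $r=\min_i d(o,y_i)$ arbitrarily large, such that
$h(y_i)\le M$ and $(y_i|y_j)_o\le M$ for $i\ne j$. For any $z\in\G$, inequality
\eqref{eq:hyp} allows at most one index $i$ with $(y_i|z)_o>M+\delta$. So by
\eqref{eq:beta} two of the three ratios $\beta_z(o,y_i)/d(o,y_i)$ are at least
$1-2(M+\delta)/r$, and the remaining one is at least $-1$. Adding them,
averaging over $z$ and passing to the limit, we get
$$
1-\frac{4(M+\delta)}r\le\sum_{i=1}^3\frac{h(y_i)}{d(o,y_i)}\le\frac{3M}r \;,
$$
which is false for large $r$.
\end{proof}

\begin{rem} \label{rem:average}
Integrals of Busemann functions against a boundary measure underlie the
barycenter construction, and the count above reflects the threshold $1/2$ for
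the weights of atoms in \cite[Proposition 1.13]{Kai04}. In CAT(0) geometry it
is an established method to average Busemann functions and examine the
sublevel sets; see \cite{AB98} for invariant measures, \cite{DTW19} for
invariant means, and \cite{AH11} for the analogue of the theorem of \cite{AB98}
for equivalence relations. Lemma \ref{lem:average} takes the place of the
convexity available there. Since only interior points $z$ are involved, the
cocycle identity is exact, and no quasi-cocycles arise.
\end{rem}

\subsection{Measures associated with a finite boundary set}

In this subsection the vertex degrees are bounded, and $N$ is the largest
cardinality of a closed ball of radius $6\delta$. The \emph{shadow}
$S(u,y)=\{z\in\G:(u|z)_y=0\}$ consists of the vertices that can be reached from
$u$ by a geodesic passing through $y$. Given a non-empty finite set
$A\subset\partial\G$ and an integer $n>\delta$, write $u\rightsquigarrow y$ if
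$d(u,y)=2n$ and the closure $\ov{S(u,y)}$ meets $A$. Put
\begin{equation} \label{eq:tent}
f_x(y)=\max_{u:\,u\rightsquigarrow y}\bigl(n-d(x,u)\bigr)_+ \;, \qquad
\lambda_n(x,A)=\frac{f_x}{\|f_x\|} \;,
\end{equation}
where $f_x(y)=0$ if there is no such $u$.

\begin{lem} \label{lem:tent}
Formula \eqref{eq:tent} defines probability measures on $\G$, and
$$
\|\lambda_n(x,A)-\lambda_n(x',A)\|\le\frac{16N|A|}n\,d(x,x')
\qquad\forall\,x,x'\in\G \;.
$$
\end{lem}

\begin{proof}
By the triangle inequality, $|f_x-f_{x'}|\le d(x,x')$ pointwise. If $\sigma$ is
a geodesic ray from $x$ to a point of $A$, then
$\sigma(j)\rightsquigarrow\sigma(j+2n)$ for all $j\ge0$. Hence
$f_x(\sigma(j+2n))\ge n-j$, and $\|f_x\|\ge n^2/2$. It is now enough to show
that $|\supp f_x|\le2nN|A|$ for every $x$, for then
$$
\|\lambda_n(x,A)-\lambda_n(x',A)\|\le\frac{2\|f_x-f_{x'}\|}{\|f_x\|}
\le\frac{2\cdot4nN|A|\,d(x,x')}{n^2/2} \;.
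$$

For each $y\in\supp f_x$ choose $u\rightsquigarrow y$ with $d(x,u)<n$, and
vertices $z_k\in S(u,y)$ converging to a point $\xi\in A$. The distance
$r=d(x,y)$ satisfies $n<r<3n$, so $(u|x)_y>n>\delta$. As $(u|z_k)_y=0$,
inequality \eqref{eq:hyp} gives $(x|z_k)_y\le\delta$, that is,
$(y|z_k)_x\ge r-\delta$.

Suppose that $y'\in\supp f_x$, with its sequence $z'_k$, has the same pair
$(r,\xi)$. Then $(z_k|z'_k)_x\to\infty$, and two applications of \eqref{eq:hyp}
give $(y|y')_x\ge r-3\delta$, that is, $d(y,y')\le6\delta$. So each of the
fewer than $2n|A|$ pairs $(r,\xi)$ accounts for at most $N$ vertices.
\end{proof}

\begin{rem} \label{rem:tent}
Amenability of the boundary action of a hyperbolic group is due to Adams
\cite{Ada94}; see also Germain's appendix to \cite{ADR00}, and \cite{NV23} for
a short proof of Borel hyperfiniteness. Lemma \ref{lem:tent} is a variant of
known constructions. The function $f_x$ is a sum of $n$ indicators of nested
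sets, essentially those of \cite[Theorem 1.33]{Kai04} and
\cite[Section 2]{Oza06}. In those papers each indicator is normalized
separately, which calls for an estimate of a telescoping product. Normalizing
after summation, with somewhat different sets, is the approach of \cite{Tu01}
and \cite[Section 5.3]{BO08}. The form \eqref{eq:tent} makes the dependence on
$x$ visibly Lipschitz, and it handles any finite $A$ at once.
\end{rem}

\subsection{Triples of boundary points}

For $\theta\in\PP(\partial\G)$ and $y\in\G$ put
$$
w_\theta(y)=\iiint\rho_y(\xi,\eta)\,\rho_y(\eta,\zeta)\,\rho_y(\zeta,\xi)
\,d\theta(\xi)\,d\theta(\eta)\,d\theta(\zeta) \;.
$$

\begin{lem} \label{lem:triple}
If $|\supp\theta|\le2$, then $w_\theta\equiv0$. Otherwise $w_\theta$ is
everywhere positive and attains its supremum on a non-empty finite set.
\end{lem}

\begin{proof}
The integrand is positive exactly on triples of distinct points. By
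compactness, it therefore suffices to show that $w_\theta(y)\to0$ whenever
$y\to\omega\in\partial\G$. For vertices $o,y,z,z'$ we have
$$
(z|z')_y+(y|z)_o+(y|z')_o=d(o,y)+(z|z')_o\ge d(o,y) \;,
$$
so by (H3)
$$
\rho_y(z,z')\,\rho_o(y,z)\,\rho_o(y,z')\le e^{-a\,d(o,y)} \;.
$$
This extends by continuity to $z,z'\in\ov\G$. Thus $\rho_y(\xi,\eta)\to0$ as
$y\to\omega$, provided $\xi,\eta\ne\omega$. Among three distinct points at
least two differ from $\omega$, and dominated convergence finishes the proof.
\end{proof}

\begin{rem} \label{rem:triple}
That a boundary measure with at least three points in its support singles out a
bounded part of the space is a result of Adams \cite[Section 5]{Ada96}. It
rests on Gromov's observation that an ideal triangle has a coarse center. The
function $w_\theta$ expresses this in a form whose measurability is easy to
check.
\end{rem}

\section{Hyperbolic equivalence relations} \label{sec:relations}

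\subsection{Graphed equivalence relations}

Let $R$ be a countable Borel equivalence relation on a standard probability
space $(X,\mu)$. We assume that $\mu$ is \emph{quasi-invariant}, that is, the
saturation of a null set is null, and we discard saturated null sets without
comment. Let $K\subset R$ be a symmetric Borel set of edges which makes each
class, or \emph{leaf}, $[x]$ a connected locally finite hyperbolic graph. Then
$(X,\mu,R,K)$ is a \emph{hyperbolic equivalence relation}. The constant
$\delta$ may vary with the leaf. We take the least positive integer for which
\eqref{eq:hyp} holds.

By \cite[Theorem 1]{FM77} there are Borel maps $\alpha_k:X\to X$ such that
$[x]=\{\alpha_k(x):k\in\mathbb N\}$. A function of $x\in X$ and
$y_1,\dots,y_m\in[x]$ is measurable if and only if every substitution
$y_i=\alpha_{k_i}(x)$ turns it into a measurable function of $x$. Hence sums,
suprema and infima over the leaf preserve measurability. In particular,
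$d(x,y)$, $\delta$ and $\rho_x(y,z)$ are measurable.

The relation is \emph{conservative} if there is no saturated set of positive
measure in which one point per leaf can be selected measurably. A Borel linear
order on $X$ selects a point from any non-empty finite set. Consequently, for a
conservative relation,
\begin{equation} \label{eq:conservative}
\text{a measurable set having finite intersection with every leaf is null.}
\end{equation}

\subsection{Invariant systems of boundary measures}

The following notions are those of
\cite[Definitions 2.6, 2.19, 2.21]{Kai04}, stated without reference to bundles.

\begin{defn} \label{def:elementary}
A \emph{test function} is a measurable $F:R\to\mathbb R$ such that each
$F(x,\cdot)$ extends continuously to $\ov{[x]}$; the extension is denoted by
the same symbol. A system of measures $\theta_x\in\PP(\partial[x])$ is
\emph{measurable} if $x\mapsto\int F(x,\xi)\,d\theta_x(\xi)$ is measurable for
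all test functions $F$, and \emph{invariant} if $\theta_x$ depends only on
$[x]$. The relation is \emph{elementary} if there are non-empty finite sets
$A[x]\subset\partial[x]$, depending only on the leaf, whose uniform probability
measures form a measurable system.
\end{defn}

\begin{thm} \label{th:two}
If $\{\theta_x\}$ is an invariant measurable system of boundary probability
measures on a conservative hyperbolic equivalence relation, then
$|\supp\theta_x|\le2$ for a.e.~$x$. In particular, the sets $A[x]$ in
Definition \ref{def:elementary} have at most two points.
\end{thm}

\begin{proof}
Suppose that a measurable function of $x$ and $y_1,\dots,y_m\in[x]$ extends
continuously to $\ov{[x]}{}^{\,m}$ for each $x$. Its integral against
$\theta_x$ in the last variable is a function of the same kind with $m-1$
variables. Indeed, continuity follows from uniform continuity, and
measurability from substituting $y_i=\alpha_{k_i}(x)$ for $i<m$. Applying this
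three times shows that $w(x)=w_{\theta_x}(x)$ is measurable.

By invariance and Lemma \ref{lem:triple}, the measurable set
$\{x:w(x)=\sup_{[x]}w>0\}$ has finite intersection with every leaf, and its
saturation is $\{x:|\supp\theta_x|\ge3\}$. Now apply \eqref{eq:conservative}.
\end{proof}

\section{Amenability} \label{sec:amenability}

\subsection{Equivalence relations}

The relation $R$ is \emph{amenable} if it satisfies Reiter's condition: there
are $\lambda_n^x\in\PP([x])$, with $(x,y)\mapsto\lambda_n^x(y)$ measurable, such
that
\begin{equation} \label{eq:reiter}
\|\lambda_n^x-\lambda_n^{x'}\|\to0
\qquad\text{for a.e.~$x$ and all $x'\in[x]$.}
\end{equation}
We shall take limits by means of the following standard fact.

\begin{lem} \label{lem:mazur}
Let $h_n$ be measurable functions on a $\sigma$-finite measure space with
$\sup_n|h_n|<\infty$ pointwise. Then there are finite convex combinations
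$\widetilde h_n\in\operatorname{conv}\{h_k:k\ge n\}$ which converge almost
everywhere.
\end{lem}

\begin{proof}
Pass to an equivalent measure for which $\sup_n|h_n|\in L^2$, and let $h$ be a
weak limit point of $(h_n)$ in $L^2$. By Mazur's lemma $h$ belongs to the norm
closure of each $\operatorname{conv}\{h_k:k\ge n\}$. Choose $\widetilde h_n$
with $\|\widetilde h_n-h\|_{L^2}\le2^{-n}$.
\end{proof}

\begin{thm}[Kaimanovich] \label{th:main}
For a conservative hyperbolic equivalence relation with uniformly bounded
vertex degrees the following are equivalent:
\begin{itemize}
\item[(i)] it is amenable;
\item[(ii)] it is elementary;
\item[(iii)] it carries an invariant measurable system of boundary probability
measures.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Take measures as in \eqref{eq:reiter} and put
$$
h_n(x,y)=\sum_{z\in[x]}\lambda_n^x(z)\,\beta_z(x,y) \;, \qquad (x,y)\in R \;.
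$$
Then $|h_n|\le d$. Apply Lemma \ref{lem:mazur} to $R$, equipped with the
$\mu$-integral of the counting measures on the sets $\{x\}\times[x]$. The
corresponding convex combinations of the $\lambda_n$ still satisfy
\eqref{eq:reiter}, so we may assume that $h_n\to h$ pointwise. Since
$\beta_z(x,y)=\beta_z(x,x')+\beta_z(x',y)$,
$$
|h_n(x,y)-h_n(x,x')-h_n(x',y)|\le\|\lambda_n^x-\lambda_n^{x'}\|\,d(x',y)\to0 \;.
$$
Thus $h(x,\cdot)$ and $h(x',\cdot)$ differ by a constant, and the sets
$$
A[x]=A\bigl(h(x,\cdot)\bigr) \;, \qquad Z[x]=Z\bigl(h(x,\cdot)\bigr)
$$
depend only on the leaf. By Lemma \ref{lem:average}, $|A[x]|\le2$. For a test
function $F$, the maximum of $F(x,\cdot)$ over $A[x]$ is the measurable
function
\begin{equation} \label{eq:max}
F^*(x)=\sup_{c\in\mathbb N}\,\inf_{r\in\mathbb N}\,
\sup\bigl\{F(x,y):h(x,y)\le c,\ d(x,y)\ge r\bigr\} \;,
\end{equation}
because for fixed $c$ the inner expression is the maximum of $F(x,\cdot)$ over
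the boundary limit points of $\{y:h(x,y)\le c\}$. Here the maximum over the
empty set is $-\infty$.

In particular, $X_0=\{x:A[x]=\varnothing\}$ is measurable. By \eqref{eq:empty},
the measurable set $\{x\in X_0:x\in Z[x]\}$ meets each leaf of $X_0$ in a
non-empty finite set, so $X_0$ is null by \eqref{eq:conservative}. Hence $A[x]$
has one or two points. The mean of $F(x,\cdot)$ over $A[x]$ is then
$\frac12[F^*(x)-(-F)^*(x)]$, which is measurable.

\smallskip

(ii)$\Rightarrow$(iii) holds by definition.

\smallskip

(iii)$\Rightarrow$(i). Let $\{\theta_x\}$ be such a system. The sets
$A[x]=\supp\theta_x$ are finite by Theorem \ref{th:two}. Let
$\lambda_n^x=\lambda_n(x,A[x])$ when $n>\delta$, and let $\lambda_n^x$ be the
point mass at $x$ otherwise. Lemma \ref{lem:tent} gives \eqref{eq:reiter}. In
view of \eqref{eq:tent}, these measures are measurable as soon as the relation
$u\rightsquigarrow y$ is. Now $\ov{S(u,y)}$ meets $A[u]$ if and only if
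$$
\theta_u\bigl(\ov{S(u,y)}\bigr)
=\lim_{k\to\infty}\int e^{-k\rho_u(\xi,S(u,y))}\,d\theta_u(\xi)
$$
is positive. This quantity is measurable, since for $y=\alpha_j(u)$ each
integrand is the extension of a test function.
\end{proof}

\begin{rem}
The bound on the degrees enters only in (iii)$\Rightarrow$(i), and it may depend
on the leaf.
\end{rem}

\subsection{Foliations}

The passage to foliations is the usual reduction to a transversal, in the
setting of \cite[Section 2.6]{Kai04}. Let $\FF$ be a measurable foliation with
a quasi-invariant transverse measure, whose leaves are complete Gromov
hyperbolic Riemannian manifolds. It is \emph{uniform} if it has a system of
transversals $T$ such that leafwise $r$-balls contain at most $C(r)<\infty$
points of $T$, and every point lies within a fixed leafwise distance $L$ of
$T$. Join distinct points of $T$ whose leafwise distance is at most $3L$. The
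resulting graphs have degrees at most $C(3L)$ and are quasi-isometric to the
leaves, so they are hyperbolic and have the same boundaries. The foliation is
\emph{conservative}, respectively \emph{elementary}, when this graphed relation
on $T$ is. It is \emph{amenable} if there are probability measures
$\lambda_n^x$ on the leaf of $x$, measurable in $x$, with
$\|\lambda_n^x-\lambda_n^{x'}\|\to0$ for almost all pairs of points of almost
every leaf.

\begin{cor} \label{cor:foliations}
For uniform conservative hyperbolic foliations, amenability is equivalent to
elementarity, and the selected boundary sets have at most two points.
\end{cor}

\begin{proof}
By Theorems \ref{th:two} and \ref{th:main} it suffices to transfer Reiter's
condition between $\FF$ and $T$. Let $\pi(x)$ be a measurably chosen point of
$T$ nearest to $x$ in its leaf, and let $m_t$ be the normalized volume on the
leafwise unit ball about $t\in T$. Reiter measures $\lambda_n^t$ for $T$ yield
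Reiter measures $\sum_t\lambda_n^{\pi(x)}(t)\,m_t$ for $\FF$. Conversely, by
dominated convergence, Reiter measures $\lambda_n^x$ for $\FF$ yield Reiter
measures $\int\pi_*\lambda_n^x\,dm_t(x)$ for $T$.
\end{proof}

\subsection{Group actions}

Let a word hyperbolic group $G$ act on $(X,\mu)$, preserving the measure class.
The action need not be free. It is \emph{amenable} if there are measurable maps
$x\mapsto\lambda_n^x\in\PP(G)$ with $\|\lambda_n^{gx}-g\lambda_n^x\|\to0$ for
all $g\in G$ and a.e.~$x$. We take for $\G$ a Cayley graph of $G$, on which $G$
acts by left translations.

\begin{thm} \label{th:actions}
An ergodic action of $G$ is amenable if and only if either there is an
equivariant measurable map from $X$ to $\partial G$ or to the space of
two-point subsets of $\partial G$, or the action consists, mod $0$, of a single
orbit with finite stabilizers.
\end{thm}

\begin{proof}
Let the action be amenable. By Lemma \ref{lem:mazur} we may assume that
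$$
h(x,y)=\lim_{n\to\infty}\sum_z\lambda_n^x(z)\,\beta_z(e,y)
$$
exists on $X\times G$. The identity
$\beta_{gz}(e,gy)=\beta_z(e,y)-\beta_z(e,g^{-1})$ gives
$h(gx,gy)=h(x,y)-h(x,g^{-1})$. So the maps $A(x)=A(h(x,\cdot))$ and
$Z(x)=Z(h(x,\cdot))$ are equivariant. Both are measurable; for $A$ use
\eqref{eq:max} with $F\in C(\ov\G)$ and with $d(e,y)$ in place of $d(x,y)$. By
Lemma \ref{lem:average} and ergodicity, $|A(x)|$ is a.e.\ equal to a constant
$q\le2$. If $q\ge1$, then $A$ is the required map. If $q=0$, then $Z(x)$ is
finite and non-empty, so the stabilizer of $x$, which preserves $Z(x)$, is
finite. Moreover, $x\mapsto\{g^{-1}x:g\in Z(x)\}$ is an invariant measurable
choice of a non-empty finite subset of the orbit. By ergodicity it is a.e.\
constant, so one orbit has full measure.

Conversely, given an equivariant measurable map $x\mapsto A(x)$ with
$1\le|A(x)|\le2$, put $\lambda_n^x=\lambda_n(e,A(x))$ for $n>\delta$. This is
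measurable, because $u\rightsquigarrow y$ is a closed condition on $A$. Since
$g\lambda_n^x=\lambda_n(g,A(gx))$, Lemma \ref{lem:tent} gives
$$
\|\lambda_n^{gx}-g\lambda_n^x\|\le32N\,d(e,g)/n\to0 \;.
$$
If $X=G/H$ with $H$ finite, take for $\lambda_n^{gH}$ the uniform measure on
the coset $gH$.
\end{proof}

\begin{rem}
Theorem \ref{th:actions} is \cite[Theorem 3.14]{Kai04}, where the case of a
single orbit occurs in the proof but not in the statement. It has to be listed
if atomic measures are allowed. For instance, a free factor $H$ of
$G=(\mathbb Z/3)*(\mathbb Z/3)$ acts freely on $\partial G$, so it preserves no
set of one or two boundary points, although the action of $G$ on $G/H$ is
amenable.
\end{rem}

\end{document}
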